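\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\Aut{\operatorname{Aut}}

\begin{document}
\renewcommand{\refname}{Bibliography}

\title[Germs with an irreducible critical curve]
{On germs of mappings $\C^2\to\C^2$ with an irreducible critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all finite germs $(\C^2,0)\to(\C^2,0)$ whose critical curve is irreducible, with no
assumption on its image. As a consequence, every reduced plane curve germ is the branch curve of a
finite germ $(\C^2,0)\to(\C^2,0)$.
\end{abstract}

\maketitle

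This paper continues Orevkov's paper \cite{O}. Theorem~2 there lists the finite germs
$F:(\C^2,0)\to(\C^2,0)$ with an irreducible critical curve $R$ under two assumptions: the branch curve
$B=F(R)$ is $v^p=u^q$, and each component of $F^{-1}(B)$ is mapped onto $B$ bijectively. The case of quadratic
ramification had been treated by Manfredini and Pignatelli \cite{MP} and by Kulikov \cite{K}. When $B$ has
several characteristic pairs, the closest result we know is that of Maisonobe \cite{Ma}, which concerns
germs of corank one.

We remove both assumptions, for any corank and any order of ramification (Theorem~\ref{main}). The single Belyi
function of \cite{O} is replaced by a tree of Belyi functions. We give numerical conditions that are necessary and
sufficient for a tree to occur, and we count the germs with a given tree. In \S\ref{cases} we deduce that every plane
curve germ is a branch curve. In \S\ref{reducible} the irreducibility of $R$ and $B$ is dropped too. The criterion
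obtained there is not purely numerical, since it involves the Hurwitz existence problem.

The idea of applying Zannier's theorem comes from \cite{O}. Belyi functions were attached to germs with $ADE$ branch
curves in \cite{K2}. Our main tool is the splice calculus of Eisenbud and Neumann \cite{EN}. Related
methods for studying coverings piece by piece appear in \cite{Sa,O1} and, for curves over valued fields, in \cite{ABBR}.

\section{The setting}\label{setting}

Two germs are \emph{isomorphic} if they differ by a change of coordinates in the source, and $\Aut F$ is the group of
such changes preserving $F$. Let $B$ be a reduced plane curve germ with link $L\subset S^3$. By the Grauert--Remmert
theorem \cite{GR}, passing to links is an equivalence between finite germs $X\to(\C^2,0)$, with $X$ normal,
unramified outside $B$, and finite connected coverings of $S^3$ unramified outside $L$. By Mumford's theorem
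\cite{Mu}, $X$ is smooth if and only if the covering space is $S^3$.

A \emph{diagram} $\Gamma$ is a finite tree each of whose vertices (\emph{nodes}) carries at least three
half-edges (\emph{flags}). An edge is a pair of flags $\eps,\bar\eps$, and the remaining flags are \emph{free}.
Each flag has a positive integer \emph{weight} $k_\eps$, subject to two conditions.
\begin{itemize}
\item[(D1)] At each node the weights are pairwise coprime, and at most two exceed $1$.
\item[(D2)] There is a node, called a \emph{centre}, such that at every other node at most one of the flags not pointing
towards the centre has weight $>1$.
\end{itemize}

Let $K_w$ be the product of the weights at a node $w$, and let $k,k'$ be the two largest ones. Let $S^1$ act on $S^3\subset\C^2$
by $(\theta^kx,\theta^{k'}y)$. Choose distinct orbits, one with isotropy of order $k_\eps$ for each flag $\eps$ at $w$, and let
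$S_w$ be their exterior. It is a trivial circle bundle over a sphere with holes $P_w$. Let $h_w$ be the class of a fibre. Let
$T_\eps$ be the boundary tori, with standard meridians $\mu_\eps$ and longitudes $\lambda_\eps$, and let $\partial_\eps$ be the
positive loops around the holes of $P_w$. The $\mu_\eps$ form a basis of $H_1(S_w)$, and the linking numbers of the orbits give
\begin{equation}\label{fibre}
 \lambda_\eps=\sum_{\delta\ne\eps}\frac{K_w}{k_\eps k_\delta}\,\mu_\delta,\qquad
 h_w=\sum_\delta\frac{K_w}{k_\delta}\,\mu_\delta=k_\eps\lambda_\eps+\frac{K_w}{k_\eps}\,\mu_\eps .
\end{equation}
Writing $\equiv$ for equality in $H_1(P_w)=H_1(S_w)/\Z h_w$, we have
\begin{equation}\label{base}
 \mu_\eps\equiv k_\eps\partial_\eps,\qquad \lambda_\eps\equiv-(K_w/k_\eps)\,\partial_\eps .
\end{equation}
For each edge, glue $T_\eps$ to $T_{\bar\eps}$ so that $\mu_\eps=\lambda_{\bar\eps}$ and $\lambda_\eps=\mu_{\bar\eps}$. For each free
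flag $\eps$, attach a solid torus with meridian $\mu_\eps$. The result is a closed manifold $\Sigma(\Gamma)$. For a flag $\eps$ at $w$, let
$D_\eps$ be the part of $\Sigma(\Gamma)$ bounded by $T_\eps$ and not containing $S_w$.

An embedded resolution of $B$ presents $S^3$ as $\Sigma(\Gamma_B)$ for a diagram $\Gamma_B$, so that $L$ consists of the cores of
$D_\eps$ for some free flags $\eps$; see \cite[Chs.~I, II, V]{EN}. The fibres are links of curvettes of exceptional curves.
Linking numbers of links of branches are intersection multiplicities. Hence, for a finite germ $(\C^2,0)\to(\C^2,0)$,
\begin{equation}\label{positive}
 \text{distinct components of preimages of fibres link positively.}
\end{equation}

If $B$ is smooth, the only germs are $(x,y^n)$. Let $B$ be a singular branch of multiplicity $\beta_0$ and Puiseux
characteristic $(\beta_0;\beta_1,\dots,\beta_g)$. Put $d_i=\gcd(\beta_0,\dots,\beta_i)$, $p_i=d_{i-1}/d_i$, $q_1=\beta_1/d_1$, and
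$$
 \Delta_i=(\beta_i-\beta_{i-1})/d_i,\qquad q_i=p_{i-1}q_{i-1}p_i+\Delta_i\qquad(2\le i\le g).
$$
Then $1<p_i<q_i$ and $\gcd(p_i,q_i)=1$. The diagram $\Gamma_B$ is a chain of nodes $1,\dots,g$. The node $i$ has three flags,
named $\infty,0,1$, of weights $q_i,p_i,1$. The flag $1$ of the node $i-1$ is joined to the flag $\infty$ of the node $i$.
We write $N_i$ for $D_1$ at the node $i$. It is a solid torus, and $L$ is the core of $N_g$.

We identify $H_1(T_\infty)$ and $H_1(T_1)$ with $\Z^2$ using the bases $(\mu_\infty,\lambda_\infty)$ and $(\lambda_1,\mu_1)$.
These bases agree under the gluing. At the node $i$, formulas \eqref{fibre} and \eqref{base} give $\mu_0\equiv p_i\partial_0$ and
\begin{equation}\label{coords}
\begin{aligned}
 &\text{on }T_\infty:&&\lambda_\infty=\mu_0+p_i\mu_1,&&h_i=(p_i,q_i),&&(r,s)\equiv(q_ir-p_is)\partial_\infty;\\
 &\text{on }T_1:&&\lambda_1=p_i\mu_\infty+q_i\mu_0,&&h_i=(1,p_iq_i),&&(a,b)\equiv(b-p_iq_ia)\partial_1 .
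\end{aligned}
\end{equation}
We regard $P_i$ as the Riemann sphere with holes at $\infty,0,1$.

\section{Davenport--Zannier functions}

Consider $m+1$ labels $\eps$, divided into \emph{poles} and \emph{zeros}, and positive integers $\alpha_\eps$ whose sums over the
poles and over the zeros both equal $f$. A \emph{DZ-function} of this type is a rational function $\varphi$ of degree $f$ together
with marked points $t_\eps$ and $t_*$ such that $t_\eps$ is a pole, respectively a zero, of order $\alpha_\eps$, and $t_*$ is a zero of
$\varphi-1$ of order $m$. By the Riemann--Hurwitz formula there are no other critical points, so $\varphi$ is a Belyi function.
Let $H$ be the number of DZ-functions of the given type, up to M\"obius changes of the variable respecting the marked points.

\begin{theorem}[Zannier {\cite[Theorem 1]{Z}}; in this form, {\cite[\S3]{PZ}}]\label{zannier}
Let $d$ be the greatest common divisor of the $\alpha_\eps$. Then $H>0$ if and only if $md\le f$.
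\end{theorem}

\begin{remark}\label{H}
By \cite{PZ}, $H$ is the number of plane trees with the labels as vertices, whose edges join poles to zeros and carry
positive integers with sum $\alpha_\eps$ at $\eps$. Thus $H=(m-1)!$ if there is only one pole or only one zero.
A general formula is due to Kochetkov \cite{Ko}.
\end{remark}

\section{The main lemmas: cutting and gluing coverings}

The first lemma belongs to the theory of graph links \cite{EN}. We prove it in the form we need.

\begin{lemma}\label{sphere}
{\rm(i)} For any diagram, $\Sigma(\Gamma)\cong S^3$. If $\eps$ does not point towards the centre, then $D_\eps$ is a solid torus with
meridian $\mu_\eps$.

{\rm(ii)} Let $S^3$ be cut by disjoint tori into solid tori and a nonempty collection of oriented circle bundles $S_w$, each with
at least three boundary components. Suppose that any two distinct fibres link positively. Then this is the decomposition of
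$\Sigma(\Gamma)$ for a unique diagram $\Gamma$.
\end{lemma}

\begin{proof}
(i). Use induction from the periphery of the tree. If $\eps$ leads away from the centre to $w'$, then $D_\eps$ is by induction the
exterior in $S^3$ of the orbit labelled $\bar\eps$ at $w'$. By (D2) this orbit is unknotted, so $D_\eps$ is a solid torus with meridian
$\lambda_{\bar\eps}=\mu_\eps$. Filling in all boundary tori at the centre gives $S^3$.

(ii). Every torus separates $S^3$, so the pieces form a tree and the $D_\eps$ are defined. By Alexander's theorem, every torus bounds a
solid torus on some side. Hence $D_\eps$ is either a solid torus or the exterior of a nontrivial knot, and in the latter case $\pi_1(T_\eps)$
injects into $\pi_1(D_\eps)$. Let $\pm\mu_\eps$ generate the kernel of $H_1(T_\eps)\to H_1(D_\eps)$. We can \emph{pinch} $D_\eps$, that is, map it
with degree one, homeomorphically on the boundary, onto a solid torus with meridian $\mu_\eps$. Recall that maps of degree one are surjective on $\pi_1$.

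Pinching all $D_\eps$ at $w$ gives a simply connected closed manifold. A fibre of $S_w$ links the other fibres, so it is not
null-homologous in $D_\eps$. Therefore the fibration extends to a Seifert fibration of this manifold. By \cite{Se}, it is the orbit
fibration of an action $(\theta^kx,\theta^{k'}y)$ on $S^3$ with $k,k'$ coprime. Pinching preserves the linking number $kk'$ of two
fibres, so we may take $k,k'>0$. Thus $S_w$ is as in \S\ref{setting}. This fixes the weights and the signs of the $\mu_\eps$, and gives (D1).

Consider an edge $\{\eps,\bar\eps\}$ between $w$ and $w'$. By \eqref{fibre}, $\lambda_\eps$ is null-homologous in $D_{\bar\eps}$, so
$\lambda_\eps=\pm\mu_{\bar\eps}$. The linking number of $h_w$ and $h_{w'}$ is then $\pm K_wK_{w'}/(k_\eps k_{\bar\eps})$, with the same
sign. Hence the sign is $+$. By symmetry $\lambda_{\bar\eps}=\mu_\eps$.

To prove (D2), suppose that $\eps$ leads to $w'$ and that $D_\eps$ is a solid torus. Let $\delta$ run over the flags at $w'$ other than
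$\bar\eps$. Pinching all $D_\delta$ and killing the fibre, we map $\pi_1(D_\eps)=\Z$ onto the free product of the groups $\Z/k_\delta$. So at most
one $k_\delta$ exceeds $1$. Moreover, each $D_\delta$ is a solid torus. Otherwise, pinching the others would give the union of a nontrivial knot
exterior and a Seifert manifold over an annulus, whose group contains $\Z^2$ and is not a quotient of $\Z$. Consequently, a node at which all
$D_\eps$ are solid tori is a centre. To find one, start anywhere and follow a flag $\eps$ whenever $D_\eps$ is not a solid torus. By Alexander's
theorem we never turn back, so the walk ends.
\end{proof}

\begin{lemma}\label{local}
Let $w,v$ be nodes of two diagrams and $\varphi:P_w\to P_v$ an orientation preserving covering. Let $\Phi:H_1(S_w)\to H_1(S_v)$ be a
homomorphism that lifts $\varphi_*$ and satisfies $\Phi(h_w)=eh_v$, $e\ge1$. Then $\Phi$ is induced by a covering $S_w\to S_v$ over $\varphi$.
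Any two such coverings are related by exactly $e$ isomorphisms over the identity of $P_w$.
\end{lemma}

\begin{proof}
Trivialize both bundles and take $(z,\theta)\mapsto(\varphi(z),\theta^e\psi(z))$, where $\psi:P_w\to S^1$ represents the class in
$H^1(P_w)$ prescribed by $\Phi$. Any covering as in the statement factors through a cyclic $e$-fold covering of $P_w\times S^1$ whose
subgroup is determined by $\Phi$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{glue}
Let $\wt\Gamma$ be a diagram. For each of its nodes $w$, let a covering of a piece of $\Sigma(\Gamma_B)$ by $S_w$ be given, as in
Lemma~\ref{local}. Write $\Phi$ for the induced maps of $H_1$, and suppose that:
\begin{itemize}
\item[\rm(a)] the two flags $\eps,\bar\eps$ of each edge lie over the two flags of an edge, and
$\Phi(\mu_\eps)=\Phi(\lambda_{\bar\eps})$, $\Phi(\lambda_\eps)=\Phi(\mu_{\bar\eps})$;
\item[\rm(b)] each free flag $\eps$ lies over a flag $\delta$ such that $D_\delta$ is a solid torus and $\Phi(\mu_\eps)=n_\eps\mu_\delta$,
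where $n_\eps=1$ unless $\delta$ is the free flag of a branch of $B$.
\end{itemize}
Then these coverings extend to the covering of $S^3$ defined by a finite germ $(\C^2,0)\to(\C^2,0)$. The branches of its critical curve
correspond to the free flags with $n_\eps>1$, and $n_\eps$ is the order of ramification.
\end{lemma}

\begin{proof}
By (a), the two coverings of the torus of an edge have the same subgroup. Glue them by any isomorphism. On $H_1$ it induces the
identification used in $\Sigma(\wt\Gamma)$, and this determines a homeomorphism of tori up to isotopy. By (b), the covering $T_\eps\to T_\delta$
extends to a map $D_\eps\to D_\delta$ with ramification of order $n_\eps$ along the core and none elsewhere. We obtain a covering
$\Sigma(\wt\Gamma)\to S^3$ unramified outside $L$. Now apply Lemma~\ref{sphere}(i) and the theorems of Grauert--Remmert and Mumford.
\end{proof}

\section{The main theorem}

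Fix a singular branch $B$ and an integer $n\ge2$. We consider finite rooted trees $\mathcal T$ of the following shape. Each node has a
\emph{level} in $\{1,\dots,g\}$, and the root $o$ is the only node of level $g$. Each node has one \emph{upper} flag and several \emph{lower}
flags. The latter are divided into \emph{poles} and \emph{zeros}, with at least one of each kind. For $i\ge2$, the edges match the poles of level $i$
bijectively with the upper flags of level $i-1$. All other flags are free. The lower flags carry positive integer weights $k_\eps$.
Isomorphisms of such trees preserve all these data.

Let $\kappa_w$ be the product of the lower weights at $w$, and let $m_w+1$ be the number of lower flags. Going up the tree, we attach a vector
$x_\eps=(r_\eps,s_\eps)$ to each lower flag and a vector $x_w$ to each node. Put $x_\eps=(0,1)$ for a zero, $x_\eps=(1,0)$ for a free pole, and
$x_\eps=x_{w'}$ for a pole leading to $w'$. At a node $w$ of level $i$ we require the following.
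\begin{itemize}
\item[(T1)] $\sum_\eps(\kappa_w/k_\eps)\,x_\eps=r_w\,(p_i,q_i)$ for some $r_w$, the sum being over the lower flags.
\end{itemize}
Then $r_w$ is a positive integer, and we put
\begin{equation}\label{xw}
 x_w=(r_w,\;p_iq_ir_w-\kappa_wm_w),\qquad \alpha_\eps=|q_ir_\eps-p_is_\eps|/k_\eps .
\end{equation}
The number $q_ir_\eps-p_is_\eps$ equals $-p_i$ for a zero, $q_1$ for a free pole, and $\Delta_ir_{w'}+p_i\kappa_{w'}m_{w'}$ for a pole leading to
$w'$. So (T1) says that the $\alpha_\eps$ have the same sum, denoted $f_w$, over the poles and over the zeros of $w$.

Going down the tree, we define positive rational numbers $c_w,e_w$. At the root,
\begin{equation}\label{root}
 c_o=n/m_o,\qquad e_o=c_or_o .
\end{equation}
If a pole $\eps$ of a node $w$ of level $i$ leads to $w'$, then
\begin{equation}\label{down}
 c_{w'}=\frac{e_w\Delta_i}{k_\eps m_{w'}}+\frac{c_w\kappa_w\kappa_{w'}}{k_\eps^2},\qquad
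 e_{w'}=\frac{e_w\alpha_\eps}{m_{w'}} .
\end{equation}
We call $\mathcal T$ \emph{admissible} for $(B,n)$ if it satisfies (T1) and the two conditions below.
\begin{itemize}
\item[(T2)] The $c_w$ are integers, and $\mathcal T$ becomes a diagram when the upper flag of each node $w$ is given the weight $c_w$.
\item[(T3)] If a node of level $i$ has more than one pole, then not all of its numbers $\alpha_\eps$ are divisible by $p_i$.
\end{itemize}
The $\alpha_\eps$ are integers by (T1) and (T2), since $\sum\pm\alpha_\eps=0$ and the denominators are pairwise coprime.
Let $H_w$ be the number of DZ-functions of the type $(\alpha_\eps)$ given by the lower flags of $w$.

\begin{theorem}\label{main}
Let $B$ be any singular plane branch and let $n\ge2$.

{\rm(I)}. Let $\mathcal T$ be admissible. Then all $H_w$ are positive. For any choice of DZ-functions $\varphi_w$ of the corresponding types,
there is a finite germ $F:(\C^2,0)\to(\C^2,0)$ with branch curve $B$ and Jacobian divisor $(n-1)R$, with $R$ irreducible, of the following form.
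Its covering of $S^3$ consists of solid tori and of one covering of $S_i$ for each node $w$ of level $i$. The latter lies over $\varphi_w$ and has degree
$e_w$ on the fibres. The link of $R$ is the core at the upper flag of $o$ in $\Sigma(\mathcal T)$, and
$$
 \deg F=\sum_{w\text{ of level }1}e_wf_w,\qquad \deg(R\to B)=r_o .
$$

{\rm(II)}. Every finite germ $(\C^2,0)\to(\C^2,0)$ with branch curve $B$ and Jacobian divisor $(n-1)R$, with $R$ irreducible, arises in this way from
exactly one admissible tree, up to isomorphism.

{\rm(III)}. Summing over the isomorphism classes of germs with a given admissible tree $\mathcal T$, we have
$$
 \sum_F\frac1{|\Aut F|}=\frac1{e_o\,|\Aut\mathcal T|}\,\prod_wH_w\prod_{w\ne o}m_w .
$$
\end{theorem}

\begin{proof}
We begin with two computations that are used in both directions.

\smallskip
\emph{Given {\rm(T1)} and {\rm(T2)}, Condition {\rm(T3)} holds if and only if all $H_w$ are positive.}
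Let $d$ be the greatest common divisor of the $\alpha_\eps$ at a node $w$ of level $i$. Since $w$ has a zero, $d$ divides $p_i$.
A lower flag of weight $1$ has $\alpha_\eps\ge p_i$. So if $d<p_i$, then all but at most two of the $m_w+1$ numbers $\alpha_\eps$ are at least $2d$. Hence
$2f_w\ge2d(m_w+1)-2d$, that is, $m_wd\le f_w$. If $d=p_i$, then there are exactly $f_w/d$ zeros, so $m_wd\le f_w$ if and only if there is
a single pole. The claim follows from Theorem~\ref{zannier}.

\smallskip
Next, assume (T1), take any numbers $c_w,e_w$, and define $y_w=(a_w,b_w)$ by
\begin{equation}\label{yw}
 e_w(1,p_iq_i)=c_wx_w+\kappa_wy_w .
\end{equation}
By \eqref{xw}, this means that
\begin{equation}\label{ab}
 e_w=c_wr_w+\kappa_wa_w,\qquad b_w-p_iq_ia_w=c_wm_w .
\end{equation}
\emph{Then \eqref{root} is equivalent to $y_o=(0,n)$, and \eqref{down} is equivalent to}
\begin{equation}\label{edge}
 e_w(p_i,q_i)=k_\eps y_{w'}+(c_w\kappa_w/k_\eps)\,x_{w'} .
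\end{equation}
The first assertion is clear from \eqref{ab}. For the second, put $z=(1,p_{i-1}q_{i-1})$. Eliminating $y_{w'}$ by \eqref{yw} turns \eqref{edge} into
$$
 \kappa_{w'}e_w(p_i,q_i)=k_\eps e_{w'}z-\big(k_\eps c_{w'}-c_w\kappa_w\kappa_{w'}/k_\eps\big)x_{w'} .
$$
We have $z\wedge x_{w'}=-\kappa_{w'}m_{w'}\ne0$, $z\wedge(p_i,q_i)=\Delta_i$, and $x_{w'}\wedge(p_i,q_i)=k_\eps\alpha_\eps$. Taking the exterior products
of the last equation with $z$ and with $x_{w'}$ gives exactly the two equations \eqref{down}.

\smallskip
(I). By \eqref{ab}, \eqref{edge} and (T1),
$$
 y_{w'}=\frac{\kappa_w}{k_\eps}\,a_w(p_i,q_i)+\sum_{\delta\ne\eps}\frac{c_w\kappa_w}{k_\eps k_\delta}\,x_\delta ,
$$
where $\delta$ runs over the lower flags at $w$. By induction from the root, all $y_w$ and $e_w$ are integral.

Add $f_w-m_w$ free flags of weight $1$ at each node $w$, and call them \emph{simple}. This gives a diagram $\wt\Gamma$ with $K_w=c_w\kappa_w$.
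Identify $P_w$ with $\varphi_w^{-1}(P_i)$ so that the lower flags correspond to the points $t_\eps$, the upper flag $\rho$ to $t_*$, and the simple flags to the
other points of $\varphi_w^{-1}(1)$. Define $\Phi:H_1(S_w)\to H_1(S_i)$ by
\begin{equation}\label{Phi}
 \Phi(\mu_\eps)=\begin{cases}
 x_\eps\in H_1(T_\infty)&\text{if $\eps$ is a pole},\\
 \mu_0&\text{if $\eps$ is a zero},\\
 \mu_1&\text{if $\eps$ is simple},\\
 y_w\in H_1(T_1)&\text{if $\eps=\rho$}.\end{cases}
\end{equation}
By \eqref{coords}, \eqref{xw} and \eqref{ab}, in all four cases $\Phi(\mu_\eps)\equiv k_\eps\varphi_{w*}(\partial_\eps)$. So $\Phi$ lifts $\varphi_{w*}$,
and in particular $\Phi(h_w)$ is a multiple of $h_i$. The coefficient of $\mu_\infty$ in $\Phi(h_w)$ is $p_i(c_wr_w+\kappa_wa_w)$, whence
$\Phi(h_w)=e_wh_i$. Lemma~\ref{local} provides a covering $S_w\to S_i$.

Compare the last expression for $h_w$ in \eqref{fibre} with \eqref{yw} and \eqref{edge}. We get $\Phi(\lambda_\rho)=x_w$, and
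$\Phi(\lambda_\eps)=y_{w'}$ for a pole leading to $w'$. This is Condition (a) of Lemma~\ref{glue}. Condition (b) holds by \eqref{Phi}, with $n_\eps=n$ for the
upper flag of the root and $n_\eps=1$ for the other free flags. So we obtain a germ $F$ as required. The preimage of $S_1$ is the union of the $S_w$ of level $1$,
which gives $\deg F$. Finally, $\Phi(\lambda_\rho)=x_o$ at the root, so the link of $R$ covers $L$ with degree $r_o$.

\smallskip
(II). Consider the covering $S^3\to S^3$ defined by $F$. Put $N_0=S^3$, and let $\wt N_i$ be the component of the preimage of $N_i$ that contains the link of $R$.
Every other component is an unramified covering of $N_i$. It is therefore a solid torus whose meridian is mapped homeomorphically onto a meridian. The same holds
over the solid tori $D_0$, and over $D_\infty$ at the node $1$. The manifold $\wt N_g$ is a solid torus whose meridian covers that of $N_g$ with degree $n$.

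Call the components $S_w$ of the preimage of $S_i$ that lie in $\wt N_{i-1}$ the \emph{nodes of level $i$}. The connected manifold $\wt N_{i-1}$ is the union of
these nodes, of $\wt N_i$, and of unramified solid tori. A solid torus has connected boundary, so every node of level $i$ is adjacent to $\wt N_i$. They meet along
only one torus, since each torus separates $S^3$. This torus is the upper flag $\rho$ of the node. In particular, there is just one node of level $g$.

Call the other boundary tori of $S_w$ poles, zeros, or simple flags according as they lie over $T_\infty$, $T_0$, or $T_1$. For $1\le i<g$, the components of
$\partial\wt N_i$ are the upper flags of level $i$ when seen from outside, and the poles of level $i+1$ when seen from inside. So, apart from the simple flags, we have a
tree of the required shape. Each $S_w$ is a circle bundle. By \eqref{positive} and Lemma~\ref{sphere}(ii), the nodes and solid tori form $\Sigma(\wt\Gamma)$ for a unique
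diagram $\wt\Gamma$.

Let $\varphi_w:P_w\to P_i$ and $\Phi$ be the induced maps. Put $c_w=k_\rho$, and define $e_w$, $x_w$, $y_w=(a_w,b_w)$, and $x_\eps$ for poles $\eps$, by
$$
 \Phi(h_w)=e_wh_i,\qquad x_w=\Phi(\lambda_\rho),\qquad y_w=\Phi(\mu_\rho),\qquad x_\eps=\Phi(\mu_\eps).
$$
For zeros put $x_\eps=(0,1)$. The description of the meridians above shows that \eqref{Phi} holds, that $y_o=(0,n)$, and that $x_\eps=(1,0)$ for free poles.
The signs here are fixed by \eqref{base}. The gluing rule gives $x_\eps=x_{w'}$ and $\Phi(\lambda_\eps)=y_{w'}$ for a pole leading to $w'$. So \eqref{fibre} yields
\eqref{yw} and \eqref{edge}, once we know that $K_w=c_w\kappa_w$.

Reduce \eqref{Phi} modulo $h_i$. For a simple flag, the weight times the multiplicity of $\varphi_w$ equals $1$, so both are $1$. Hence $K_w=c_w\kappa_w$.
Since $P_w$ has genus zero, the Riemann--Hurwitz formula shows that the multiplicity at $\rho$ is $m_w$. Thus $b_w-p_iq_ia_w=c_wm_w$.
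The coefficients of $\mu_\infty$ and $\mu_0$ in the equation $\Phi(h_w)=e_wh_i$ give
$$
 c_w\sum_\eps(\kappa_w/k_\eps)\,x_\eps+\kappa_wa_w(p_i,q_i)=e_w(p_i,q_i).
$$
This is (T1) with $r_w=(e_w-\kappa_wa_w)/c_w$, and then \eqref{yw} shows that $x_w$ is given by \eqref{xw}. By induction on the level, our vectors $x_w$ are those defined
before the theorem. The reduction of \eqref{Phi} modulo $h_i$ also shows that $\varphi_w$ is a DZ-function of type $(\alpha_\eps)$. The two preliminary computations
now give \eqref{root}, \eqref{down} and (T3), while (T2) holds because $\wt\Gamma$ is a diagram. The tree was recovered from $F$, and for a germ built in (I) this
procedure returns the original tree. This proves uniqueness.

\smallskip
(III). A \emph{marked} germ is a germ together with an isomorphism of its tree with $\mathcal T$. By (II), all marked germs are obtained as follows. First choose the
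$\varphi_w$, in $\prod H_w$ ways. They have no automorphisms, since there are at least three marked points. By Lemma~\ref{local}, each covering $S_w\to S_i$ is then determined,
and it has $e_w$ automorphisms over the identity of $P_w$. Next, for each $w\ne o$ choose the gluing along its upper torus. This is an isomorphism between two
Galois coverings of degree $e_wm_w$, so there are $e_wm_w$ choices. All of them are allowed, by the proof of Lemma~\ref{glue}. Coverings and their isomorphisms extend uniquely over the solid tori.

For fixed $\varphi_w$, a group of order $\prod e_w$ thus acts on the set of $\prod_{w\ne o}e_wm_w$ gluings. Its orbits are the classes of marked germs, and its stabilizers are their
automorphism groups. Hence the sum of $1/|\Aut|$ over marked germs is $e_o^{-1}\prod H_w\prod_{w\ne o}m_w$. Forgetting the marking divides this sum by $|\Aut\mathcal T|$.
\end{proof}

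\begin{remark}
For given $B$ and $\deg(R\to B)$, only finitely many trees occur, even as $n$ varies. Indeed, by induction the second coordinate of $x_w$ is at least
$\kappa_w(f_w-m_w)\ge0$. So (T1) bounds the number of lower flags, their weights, and the $r_{w'}$ in terms of $r_w$. For a fixed tree, each $c_w$ is a fixed rational multiple
of $n$, and (T2) says which $n$ are possible.
\end{remark}

\section{Some particular cases}\label{cases}

Let $B=\{v^p=u^q\}$, so that $\mathcal T$ is a single node and (T3) is automatic. Take two flags with the largest weights $k_1,k_2$ (the upper flag is allowed), and place them at
$t=\infty$ and $t=0$. Attach to them the polynomials $G_\eps=x$ and $G_\eps=y$, and attach $G_\eps=y^{k_2}-t_\eps x^{k_1}$ to every other lower flag. Then
$$
 u=\mathrm{const}\cdot\prod_{\text{poles}}G_\eps,\qquad v=\prod_{\text{zeros}}G_\eps
$$
is the germ of Theorem~\ref{main}. Indeed, for a suitable constant we have $v^p/u^q=\varphi_o(y^{k_2}/x^{k_1})$, so this map induces $\varphi_o$ and \eqref{Phi}.
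For $c_o=r_o=1$ we recover \cite[Theorem~2]{O}: Case (a) when the two chosen flags are of the same kind, and Case (b) when one is a pole and the other a zero.
The germs with $c_or_o>1$ are not covered there.

For an arbitrary branch, the trees with all lower weights equal to $1$ already give the following.

\begin{corollary}\label{smooth}
Let $B$ be a singular branch, and let $n$ be a positive common multiple of the numbers $m_i=\beta_0+\beta_i-1$, $1\le i\le g$. Then there is a finite germ $(\C^2,0)\to(\C^2,0)$ of degree
$n\beta_0\beta_1/m_1$ whose Jacobian is $y^{n-1}$ times a unit and which maps the line $y=0$ bijectively onto $B$.
\end{corollary}

\begin{proof}
Take one node $w_i$ on each level, with all lower weights equal to $1$. Give $w_1$ exactly $\beta_0$ poles and $\beta_1$ zeros. For $i\ge2$, give $w_i$ one pole and $m_i$ zeros.
Then $m_{w_i}=m_i$, and (T1) holds with $r_{w_i}=d_i$, because $(\beta_0,\beta_1)=d_1(p_1,q_1)$ and
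$$
 x_{w_{i-1}}+(0,m_i)=(d_{i-1},\;p_{i-1}q_{i-1}d_{i-1}+\beta_i-\beta_{i-1})=d_i(p_i,q_i).
$$
For $i\ge2$ the pole of $w_i$ has $\alpha_\eps=p_im_i$, and $d_i\Delta_i=m_i-m_{i-1}$. So \eqref{root} and \eqref{down} give $c_{w_i}=n/m_i$ and $e_{w_i}=nd_i/m_i$.
Hence (T2) holds, with the root as a centre, and (T3) is clear. We have $r_o=1$ and $f_{w_1}=p_1\beta_1$, which gives the degrees.
By Lemma~\ref{sphere}(i), the link of $R$ is an orbit of the action $(\theta^{c_o}x,\theta y)$. It is unknotted, so $R$ is smooth.
\end{proof}

\begin{corollary}
Every reduced plane curve germ is the set of critical values of a finite germ $(\C^2,0)\to(\C^2,0)$.
\end{corollary}

\begin{proof}
For one branch use Corollary~\ref{smooth}, or a fold if the branch is smooth. Suppose that $F$ has branch curve $B'$ and that $B''$ is one more branch. Choose a germ $G$ whose
branch curve is one branch of $F^{-1}(B'')$. Then $F\circ G$ has branch curve $B'\cup B''$.
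\end{proof}

Table~1 shows two admissible trees with $g=2$, $n=2$ and $r_o=1$. Poles and zeros are separated by a semicolon. In the second tree the poles of weights $14$ and $15$ lead to $w'$ and $w''$
respectively. The numbers $H_w$ are found from Remark~\ref{H}.

\begin{center}\small
{\sc Table 1.}\par\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$(\beta_0;\beta_1,\beta_2)$&node&$k_\eps$&$\alpha_\eps$&$x_w$&$m_w$&$c_w$&$e_w$&$H_w$\\
\hline
$(4;10,13)$&$o$&$5;\,2,1$&$3;\,1,2$&$(1,26)$&2&1&1&1\\
&$w'$&$1;\,2,1,1$&$5;\,1,2,2$&$(1,4)$&3&1&1&2\\
\hline
$(87;116,152)$&$o$&$14,15;\,1$&$15,14;\,29$&$(1,10716)$&2&1&1&1\\
&$w'$&$2,1;\,1,1$&$2,4;\,3,3$&$(1,6)$&3&3&5&2\\
&$w''$&$1;\,3,1$&$4;\,1,3$&$(1,6)$&2&4&7&1\\
\hline
\end{tabular}
\end{center}

In both cases $|\Aut\mathcal T|=2$. The monodromy group is transitive and generated by transpositions, so it is the full symmetric group and $\Aut F$ is trivial.
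By (III), the first tree gives exactly three non-isomorphic germs of degree $5$ over each branch of characteristic $(4;10,13)$. So the uniqueness for $n=2$ found in \cite{K,O} does not extend to two
characteristic pairs. The second tree gives six germs of degree $58$, whose critical curves have the topological type of $x^{14}=y^{15}$. Thus branching trees occur
even for quadratic ramification.

\section{Reducible critical curves}\label{reducible}

Let $B$ now be any reduced germ. For a diagram $\Gamma$, let $M(\Gamma)$ be the union of its pieces $S_v$. The group $H_1(M(\Gamma))$ has a basis formed by the $\mu_b$, with $b$ a free flag.
By \eqref{fibre}, $h_v=\sum_b\ell(v,b)\mu_b$, where $\ell(v,b)$ is the product of the weights of the flags adjacent to, but not on, the path from $v$ to $b$.
If $\eps$ leads from $v$ to $v'$, then \eqref{fibre} and \eqref{base} give, in $H_1(P_v)$,
\begin{equation}\label{det}
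 h_{v'}\equiv\Delta(\eps)\,\partial_\eps,\qquad\text{where}\quad \Delta(\eps)=k_\eps k_{\bar\eps}-K_vK_{v'}/(k_\eps k_{\bar\eps}).
\end{equation}
For $\Gamma_B$ these edge determinants are positive \cite[Theorem~9.4]{EN}.

Let $F:(\C^2,0)\to(\C^2,0)$ be finite and unramified outside $B$. By \eqref{positive} and Lemma~\ref{sphere}(ii), the components of the preimages of all pieces of $\Sigma(\Gamma_B)$
define a diagram $\wt\Gamma$. It comes with a map $\pi:\wt\Gamma\to\Gamma_B$ sending nodes to nodes, edges to edges, and free flags to free flags. Each free flag $a$ of $\wt\Gamma$ has a ramification
order $n_a\ge1$, equal to $1$ unless $\pi(a)$ corresponds to a branch of $B$.

\begin{theorem}
Data $(\wt\Gamma,\pi,(n_a))$ of this form come from a finite germ $(\C^2,0)\to(\C^2,0)$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm(i)] The edge determinants of $\wt\Gamma$ are positive, and for each node $w$ there is a positive integer $e_w$ such that
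$\sum_{\pi(a)=b}n_a\ell(w,a)=e_w\ell(\pi w,b)$ for all free flags $b$ of $\Gamma_B$.
\item[\rm(ii)] For each $w$ there is a covering $P_w\to P_{\pi w}$ mapping each $\partial_\eps$ to $\partial_{\pi\eps}$, with degree
$n_\eps k_{\pi\eps}/k_\eps$ if $\eps$ is free, and with degree $e_{w'}\Delta(\pi\eps)/\Delta(\eps)$ if $\eps$ leads to $w'$.
\end{itemize}
\end{theorem}

\begin{proof}
Define $\Phi:H_1(M(\wt\Gamma))\to H_1(M(\Gamma_B))$ by $\Phi(\mu_a)=n_a\mu_{\pi a}$. The equations in (i) say that $\Phi(h_w)=e_wh_{\pi w}$. If the data come from a germ, then $\Phi$ is the
induced map, so these equations hold. By \eqref{base} and \eqref{det}, the maps of the bases then have the degrees stated in (ii), and the edge determinants are positive.

Conversely, assume (i) and (ii). In any diagram, each $\mu_\eps$ is a primitive combination of the $\mu_b$ with $b$ in the branch of $\eps$. This follows by induction from
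$\mu_\eps=\lambda_{\bar\eps}$, because the coefficients of $\lambda_{\bar\eps}$ in \eqref{fibre} have no common divisor. Hence all $H_1(S_v)$ and $H_1(T_\eps)$ embed in
$H_1(M(\Gamma))$ as direct summands.

For a flag $\eps$ at a node $w$ of $\wt\Gamma$, the space $H_1(T_\eps;\Q)$ is spanned by $h_w,\mu_\eps$ if $\eps$ is free, and by $h_w,h_{w'}$ if $\eps$ leads to $w'$. Therefore $\Phi$ maps
$H_1(T_\eps)$ into $H_1(T_{\pi\eps})$, and so it maps $H_1(S_w)$ into $H_1(S_{\pi w})$. By \eqref{base} and \eqref{det}, this restriction lifts the homomorphism induced by the covering in (ii).
Lemmas~\ref{local} and~\ref{glue} now produce the germ.
\end{proof}

For irreducible $B$, the coverings in (ii) are rational Belyi functions. Deciding whether they exist is an instance of the Hurwitz existence problem, which we do not solve in general.
For irreducible $R$ it is settled by Theorem~\ref{main}.

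\end{document}
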